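# Physically acceptable anisotropic stars beyond the Buchdahl limit, and a bound on their compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how compact an anisotropic star can be if it satisfies the usual acceptability criteria: decreasing density and pressures, energy conditions, causality, the adiabatic index test and absence of cracking. We first show that the regularity condition proposed by Abellán, Torres-Sánchez, Fuenmayor and Contreras for the minimal geometric deformation forces $2M/R<2/3$ for every seed, whenever its equation is non-singular and it induces anisotropy. With a different closure we obtain an elementary exact solution with $2M/R=81/91$, above the Buchdahl value $8/9$, and we prove analytically that it meets all the criteria. We then prove that every acceptable star has $2M/R<0.91$, whereas the standard bound is $0.974$. The supremum of $M/R$ over acceptable stars therefore lies between $0.445$ and $0.455$.

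## 1 Introduction

The central pressure of Schwarzschild's incompressible sphere diverges at $2M/R=8/9$, and in 1959 Buchdahl showed that no perfect fluid with non-increasing density reaches this value [1]. Many other isotropic interiors have been found since the work of Tolman [2], but few pass elementary physical tests [3]. Anisotropy gives more freedom. Bowers and Liang [4] exceeded $8/9$ with a prescribed anisotropy, and Cosenza et al. [5] extended perfect fluids in a similar way. The Bowers–Liang star, however, has uniform density and hence infinite sound speed. Numerical elastic balls also exceed $8/9$ [6], under a different notion of admissibility that does not require monotonic profiles.

The minimal geometric deformation (MGD) [7] is a systematic source of anisotropic interiors. Abellán et al. [8] imposed the anisotropy of [4,5] on its decoupling sector, extended Tolman IV, and checked acceptability graphically at $2M/R=0.4$. More recently, Pradhan et al. [9] deformed a whole family of seeds and reported, from numerical scans, admissible models with tabulated compactness up to $0.833$. Andrade et al. [10] found sharp bounds, all below $2/3$, for successive decouplings of Tolman IV in which every source is admissible in every order.

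The general upper bounds are much higher. Under the dominant energy condition, Ivanov [11] obtained $2M/R\le0.974$, or surface redshift $Z\le5.211$; see also [12] and the review in [13]. Andréasson [14] proved
$$
2M/R\le1-(1+2\Omega)^{-2}\quad\text{if}\quad \rho,p_r\ge0,\quad p_r+2p_\perp\le\Omega\rho, \tag{1}
$$
which gives $48/49$ under the same energy condition. As far as we know, it has not been decided whether a star satisfying all the criteria of [8] can exceed $8/9$.

We set $G=c=1$ and absorb a factor $8\pi$ into all densities and pressures. For the line element
$$
ds^2=e^\nu dt^2-e^\lambda dr^2-r^2d\Omega^2,
$$
let $u=1-e^{-\lambda}$ and $\Delta=p_\perp-p_r$. Einstein's equations are equivalent to
$$
(ru)'=r^2\rho,\qquad r\nu'=\frac{u+r^2p_r}{1-u},\qquad p_r'=-\frac{\nu'}2(\rho+p_r)+\frac{2\Delta}r. \tag{2}
$$
By a *star* we mean a solution in which $\nu,\lambda$ are smooth functions of $r^2$ for $0\le r\le R$, with $\lambda(0)=0$, matched to a Schwarzschild exterior of mass $M>0$:
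$$
e^{\nu(R)}=e^{-\lambda(R)}=1-2M/R,\qquad p_r(R)=0. \tag{3}
$$

In MGD one takes a perfect fluid seed with potentials $\nu,\mu$, density $\rho_0$ and pressure $p_0$. One keeps $\nu$ and sets $e^{-\lambda}=\mu+\alpha f$. Then $\rho=\rho_0+\alpha\theta^0_0$, $p_r=p_0-\alpha\theta^1_1$ and $p_\perp=p_0-\alpha\theta^2_2$, where
$$
\begin{gathered}
\theta^0_0=-\frac{rf'+f}{r^2},\qquad \theta^1_1=-\frac{f(r\nu'+1)}{r^2},\\
\theta^2_2=-\frac{f'(r\nu'+2)+f(2r\nu''+r\nu'^2+2\nu')}{4r}.
\end{gathered}\tag{4}
$$

We call a star *acceptable* if it satisfies the criteria used in [8] (see also [15]):

- **(A1)** $\rho,p_r,p_\perp$ are non-negative and non-increasing, and $\Delta\ge0$.
- **(A2)** $\rho\ge p_r$, $\rho\ge p_\perp$ and $\rho+p_r+2p_\perp\ge0$.
- **(A3)** $v_r^2=dp_r/d\rho$ and $v_\perp^2=dp_\perp/d\rho$ lie in $[0,1]$. That is, $\rho'\le p_r'\le0$ and $\rho'\le p_\perp'\le0$.
- **(A4)** $\gamma=(\rho+p_r)v_r^2/p_r\ge4/3$.
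- **(A5)** $-1\le v_\perp^2-v_r^2\le0$.

Our main result is the following.

**Theorem.** *There is an acceptable star, given in closed form, with $2M/R=81/91>8/9$. Every acceptable star has $2M/R<91/100$.*

Section 2 establishes the limitation of the condition of [8] and constructs the new solution. Section 3 proves that the solution is acceptable, and Section 4 proves the upper bound. Section 5 contains closing comments.

## 2 Conditions on the decoupling sector

### 2.1 The limit of the regularity condition

The condition of [8] is
$$
\theta^2_2-\theta^1_1=\tfrac12C\,r\nu'\,(\theta^1_1-\theta^0_0), \tag{5}
$$
with $C$ constant. Put
$$
z=r\nu',\qquad N=2+(2C+1)z,\qquad K=rz'+(z-2)(z+1).
$$
Substituting (4) into (5) gives
$$
N\,rf'+\left[(1-2C)z^2-4z+2rz'-4\right]f=0,
$$
which can be written as
$$
N\,(rf'-zf)=-2Kf. \tag{6}
$$
Since $\theta^1_1-\theta^0_0=(rf'-zf)/r^2$ and $\Delta=\alpha(\theta^1_1-\theta^2_2)$, we obtain for every seed
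$$
\Delta=\frac{\alpha C\,z\,f}{r^2N}\,K. \tag{7}
$$

Consider a star that obeys (5) and (A1), with $\Delta\not\equiv0$. By (2), $z>0$ on $(0,R]$. Assume that (6) is non-singular, meaning that $N$ has no zero. This is automatic for $C\ge-1/2$, which includes all the values used in [8].

As a non-trivial solution of a linear homogeneous equation, $f$ has no zero on $(0,R]$. The factor multiplying $K$ in (7) therefore has a fixed sign. Since $K(0)=-2$ and $\Delta\ge0$, we must have $K\le0$ throughout, that is,
$$
(2-z)'+\frac{1+z}{r}\,(2-z)\ge0.
$$
The function $2-z$ is positive near the center, and an integrating factor shows that it stays positive. At the surface $z=u/(1-u)$, so
$$
2M/R<2/3. \tag{8}
$$
Circular null orbits occur where $z=2$. Hence no such star has a photon sphere, whatever the seed.

### 2.2 A stiff closure and an exact solution

We replace (5) by
$$
\alpha(\theta^0_0+\theta^1_1)=\sigma-(\rho_0-p_0),\qquad\text{that is,}\qquad p_r=\rho-\sigma, \tag{9}
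$$
where the constant $\sigma$ is the surface density. This is the stiffest causal equation of state, familiar from isotropic redshift bounds [16].

Linear equations of state have been used before, both in MGD with the Tolman IV temporal potential [17] and with a prescribed rational $g_{rr}$ [18,19]. We follow the latter strategy. What is new is the regime reached and the proof of acceptability.

Let $x=r^2$, $B=e^{-\lambda}$ and $w=(1-B)/x$. Equations (2) become
$$
\rho=w-2B_x,\qquad p_r=2B\nu_x-w,\qquad \frac\Delta x=(p_r)_x+\frac{\rho+p_r}{2}\,\nu_x. \tag{10}
$$
Condition (9) then reads $(xBe^\nu)_x=e^\nu(1-\sigma x/2)$. For any regular seed, its regular solution is
$$
\alpha f=\frac{e^{-\nu}}x\int_0^xe^{\nu(\bar x)}\left(1-\frac{\sigma\bar x}2\right)d\bar x-\mu. \tag{11}
$$
By (10), $\Delta=O(r^2)$, so the regularity that (5) was designed to ensure still holds.

Choose the unit of length so that $R^2=3$, and write $T=10+x$. Our solution, for $0\le x\le3$, is
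$$
\boxed{\;e^{-\lambda}=\frac{5(4-x)(7-x)}{14\,T},\qquad
e^\nu=\frac{10}{91}\,\frac T{13}\left(\frac1{4-x}\right)^{n_1}\left(\frac4{7-x}\right)^{n_2}\;} \tag{12}
$$
with $n_1=1072/2535$ and $n_2=8621/2535$. The exponents satisfy
$$
17n_1+14n_2=\frac{274}5,\qquad n_1+n_2=\frac{3231}{845}. \tag{13}
$$
Both potentials are positive and analytic on $[0,3]$, and $e^{-\lambda(0)}=1$. We have
$$
w=\frac{17}{2T}-\frac5{14},\qquad B_x=\frac5{14}-\frac{85}{T^2},\qquad \nu_x=\frac1T+\frac{n_1}{4-x}+\frac{n_2}{7-x}.
$$
Equations (10) and (13) give
$$
\rho=\frac{170}{T^2}+\frac{17}{2T}-\frac{15}{14},\qquad p_r=\frac{170}{T^2}+\frac{17}{2T}-\frac{561}{338}. \tag{14}
$$
Thus (9) holds with $\sigma=696/1183$. At $x=3$ we find $p_r=0$ and $e^\nu=e^{-\lambda}=10/91$. The matching conditions (3) are satisfied, with
$$
\frac{2M}R=\frac{81}{91}=0.8901\ldots>\frac89.
$$

To find the anisotropy, put
$$
h=\frac{\rho+p_r}2=\frac{170}{T^2}+\frac{17}{2T}-k,\qquad k=\frac{3231}{2366}.
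$$
Then $(p_r)_x+h/T=-170/T^3-k/T$. For $T_0=14$ and $T_0=17$ we use
$$
\frac h{T_0-T}=\frac{h|_{T=T_0}}{T_0-T}+\frac{170}{T_0T^2}+\left(\frac{170}{T_0^2}+\frac{17}{2T_0}\right)\frac1T .
$$
The last equation of (10) now gives
$$
\Delta=x\left[-\frac{170}{T^3}+\frac{274}{7T^2}+\frac{c_1}T+\frac{c_2}{4-x}-\frac{c_3}{7-x}\right], \tag{15}
$$
where
$$
\begin{gathered}
c_1=\frac{289n_1}{196}+\frac{37n_2}{34}-k=2.9587\ldots,\\
c_2=\frac{3607n_1}{33124}=0.04604\ldots,\qquad c_3=\frac{5578n_2}{20111}=0.9432\ldots
\end{gathered}
$$

Finally, we exhibit (12) as a minimal deformation. For the given $\nu$, the potential $\mu=1-x\omega$ describes a perfect fluid exactly when (compare [20])
$$
(1+x\nu_x)\,\omega_x+(\nu_x+xS)\,\omega=S,\qquad S=2\nu_{xx}+\nu_x^2.
$$
This linear equation is non-singular on $[0,3]$ and has a positive homogeneous solution. Taking $\omega(0)$ low enough therefore gives a regular seed with $\mu>0$, and (11) deforms it into (12).

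This seed is only auxiliary. A seed with the same $\nu$ and with $p_0(R)=0$ would itself have compactness $81/91$, so by Buchdahl's theorem it could not be acceptable.

## 3 Physical viability of the solution

We now verify (A1)–(A5) on the whole interval $0\le x\le3$, that is, for $10\le T\le13$. Terminating decimals denote exact rational numbers.

### 3.1 Matter sector

From (14),
$$
\rho_x=(p_r)_x=-\frac{340}{T^3}-\frac{17}{2T^2}<0.
$$
As Ivanov observed [15], most of the criteria reduce to the pair of inequalities
$$
(p_r)_x<(p_\perp)_x<0. \tag{16}
$$
To prove them, differentiate (15). This gives $\Delta_x=U-W$, with
$$
U=-\frac{5100}{T^4}+\frac{7860}{7T^3}-\frac{c_4}{T^2},\qquad W=\frac{7c_3}{(7-x)^2}-\frac{4c_2}{(4-x)^2},
$$
where $c_4=274/7-10c_1$. The constants obey
$$
9.5<c_4<10,\qquad 6.6<7c_3<6.61,\qquad 0.184<4c_2<0.185.
$$
We need four estimates.

*(i) $U>0.26$.* We have
$$
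T^4(U-0.26)>-5100+1122T-10T^2-0.26T^4.
$$
The right side is concave. It equals $2520$ at $T=10$ and $370.14$ at $T=13$, so it is positive in between.

*(ii) $W<0.26$.* Write $7-x=0.7\cdot\frac3{0.7}+0.3\cdot\frac{4-x}{0.3}$. Convexity of the inverse square gives
$$
\frac1{(7-x)^2}\le\frac{0.343}9+\frac{0.027}{(4-x)^2}.
$$
Since $6.61\times0.027<0.184$, we get $W<6.61\times0.343/9<0.26$.

*(iii) $U+(p_r)_x<0.1$.* We have
$$
\begin{aligned}
T^4\left[0.1-U-(p_r)_x\right]&>0.1T^4+18T^2-783T+5100\\
&=70-23x+78x^2+4x^3+0.1x^4.
\end{aligned}
$$
This is positive because $23x\le69$.

*(iv) $W>0.1$.* We have
$$
W>\frac1{(7-x)^2}\left[6.6-0.185\left(\frac{7-x}{4-x}\right)^2\right].
$$
On $[0,2]$ the inner ratio is at most $5/2$, so $W>5.44/49>0.1$. On $[2,3]$ it is at most $4$, so $W>3.64/25>0.1$.

Estimates (i) and (ii) give $\Delta_x>0$. Estimates (iii) and (iv) give $(p_\perp)_x=(p_r)_x+U-W<0$. This proves (16).

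All three profiles therefore decrease strictly. Since $\Delta$ vanishes at the center and $p_r$ vanishes at the surface, we have $p_\perp\ge p_r\ge0$ and $\rho\ge\sigma>0$. Thus (A1) holds.

### 3.2 Energy conditions

At the surface, $(p_r)_x=-901/4394$, $h=348/1183$ and $\nu_x=27/20$. As $\Delta$ is increasing, (10) gives
$$
\Delta\le\Delta|_{x=3}=\frac{88617}{153790}<\frac{90480}{153790}=\sigma. \tag{17}
$$
Hence $\rho-p_r=\sigma>0$ and $\rho-p_\perp=\sigma-\Delta>0$. The strong energy condition follows from (A1). Thus (A2) holds.

### 3.3 Causality

By (9) and (16), $v_r^2=1$ and $0<v_\perp^2<1$, which is (A3).

The equality $v_r=1$ is not essential. Keep $\lambda$, and hence $\rho$ and $M/R$, and set $p_r=v^2(\rho-\sigma)$ with constant $v<1$. Define $\nu$ and $\Delta$ by (10) and (3).

The pressures and their $x$-derivatives are continuous in $(x,v)$, and (16) and (17) are strict on a compact interval. So (16) and $\Delta<\sigma$ persist for $v$ close to $1$. Since also $\rho-p_r\ge\sigma$, conditions (A1)–(A3) hold at the same compactness with both sound speeds strictly below that of light. The next two arguments cover these stars as well.

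### 3.4 Adiabatic index

Since $\rho>p_r$, we have $\gamma>2v_r^2$. This exceeds $4/3$ for $v_r$ equal or close to $1$, so (A4) holds.

### 3.5 Gravitational cracking

Dividing (16) by $\rho_x<0$ gives $0<v_\perp^2<v_r^2\le1$. Hence $-1<v_\perp^2-v_r^2<0$, which is the no-cracking criterion (A5) of [21]. This proves the first half of the theorem.

## 4 Upper bound on the compactness

We prove a stronger statement than the second half of the theorem. *If a star satisfies*
$$
p_r\ge0,\qquad p_\perp\le\rho,\qquad\rho'\le0,\qquad(\rho-p_r)'\le0, \tag{18}
$$
*then $u(r)<0.91$ for all $r\le R$.* Conditions (18) follow from (A1)–(A3). No use is made of MGD or of an equation of state.

We follow Bondi [22] and Karageorgis and Stalker [23] in treating a star as a curve in scale-invariant variables and finding a barrier that it cannot cross. Their variables are essentially $u$ and $r^2p_r$. To exploit causality we add a third. Let
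$$
s=\sqrt{1-u},\qquad b=r^2p_r,\qquad a=r^2(\rho-p_r),
$$
and let a dot denote $\frac r2\frac d{dr}$. Equations (2) and (18) give
$$
\dot s=-\frac{a+b-u}{4s},\qquad \dot b\le a+b-\frac{(a+2b)(u+b)}{4s^2},\qquad \dot a\le a. \tag{19}
$$
Since $\rho$ is non-increasing, $ru=\int_0^r\rho\,\bar r^2d\bar r\ge\rho r^3/3$, so
$$
a+b\le3u. \tag{20}
$$

For $0.3\le s\le0.7$, define
$$
\beta=1.1-s>0,\qquad\tau=s-0.3\ge0,\qquad D=6.8-7.5s,
$$
and the barrier function
$$
L=\beta b+\tau(a-D). \tag{21}
$$
We claim that $\dot L<0$ wherever $L=0$ in this range of $s$.

At such a point put $y=(D-a)/\beta$, so that $a=D-\beta y$ and $b=\tau y$. Using $\beta+\tau=0.8$, we find
$$
\partial_sL=7.5\tau-0.8y,\qquad\beta(a+b)+\tau a=0.8D-\beta^2y.
$$
Now $\dot L=\beta\dot b+\tau\dot a+\dot s\,\partial_sL$. Hence (19) gives $4s^2\dot L\le H$, where
$$
\begin{aligned}
H={}&4s^2(0.8D-\beta^2y)-\beta\left[D+(2\tau-\beta)y\right](u+\tau y)\\
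&+s\,(0.8y-7.5\tau)\left[D-u-(\beta-\tau)y\right].
\end{aligned}
$$
Substitute $u=1-s^2$ and $s=(5+\eta)/10$, with $|\eta|\le2$. Expanding,
$$
20000\,H=-P_0+2P_1y-20P_2y^2, \tag{22}
$$
where
$$
\begin{aligned}
P_0&=13150-8105\eta+1892\eta^2-389\eta^3,\\
P_1&=5840-2340\eta+24\eta^2-219\eta^3-7\eta^4,\\
P_2&=136-20\eta-2\eta^2-3\eta^3.
\end{aligned}
$$
We have $P_2\ge136-40-8-24>0$. So $H<0$ for every real $y$ provided that $20P_0P_2-P_1^2>0$. Multiplying out,
$$
20P_0P_2-P_1^2=1662400+\eta^2E(\eta^2)+\eta\,F(\eta^2), \tag{23}
$$
with
$$
\begin{aligned}
E(Y)&=2106320-377516Y-24285Y^2-49Y^3,\\
F(Y)&=25600+390560Y-120208Y^2-3066Y^3.
\end{aligned}
$$

On $0\le Y\le4$ the function $E$ decreases, so $E\ge E(4)=204560>0$. The function $F$ is concave, so $F\ge\min\{F(0),F(4)\}=-531712$. Dropping its cubic term and maximizing the remaining quadratic gives
$$
F\le25600+\frac{390560^2}{4\cdot120208}<350000.
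$$
Thus $|\eta F(\eta^2)|\le1063424<1662400$, and (23) is positive. The claim follows.

Suppose now that $u$ reaches $0.91$, and let $r_2$ be the first radius at which $s=0.3$. Since $s(0)=1$, there is a last radius $r_1<r_2$ at which $s=0.7$. On $[r_1,r_2]$ we have $0.3\le s\le0.7$.

At $r_1$ we have $u=0.51$, $\beta=\tau=0.4$ and $D=1.55$. By (20),
$$
L(r_1)=0.4\,(a+b-1.55)\le0.4\,(1.53-1.55)<0.
$$
At $r_2$ we have $\tau=0$, so $L(r_2)=0.8b\ge0$. Hence $L$ has a first zero in $(r_1,r_2]$, and there $\dot L\ge0$. This contradicts the claim and completes the proof of the theorem.

## 5 Final remarks

The usual acceptability criteria do not enforce the Buchdahl limit, but they allow it to be exceeded only slightly. For the compactness and the surface redshift $Z=(1-2M/R)^{-1/2}-1$ of acceptable stars we have proved
$$
\frac{81}{91}\le\sup\frac{2M}R\le\frac{91}{100},\qquad 2.016<\sup Z\le\frac73 .
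$$
The solution (12) is thus within $2.2\%$ of the highest compactness that any construction can give. The non-singular regularity condition (5), by contrast, cannot reach $2/3$.

We have not determined the exact value of the supremum. We have also imposed only the criteria of [8]. Some authors add $\rho\ge p_r+2p_\perp$, which by (1) excludes every star beyond $8/9$. Finally, (A3)–(A5) are tests on the equilibrium profiles. They do not establish dynamical stability, which would require a constitutive law for the perturbations.
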